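\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\pf}{\noindent{\bf Proof}: }
\newcommand{\qed}{\hfill$\Box$\medskip}
\begin{document}

\centerline{\Large\bf Fractional derivatives of nowhere differentiable}
\centerline{\Large\bf functions and Hausdorff dimension}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A function that is H\"older and anti-H\"older with exponent $\alpha$ has
critical order $\alpha$ and a graph of box dimension $2-\alpha$, but the
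Hausdorff dimension of the graph may be smaller. This loss is shown to be
exceptional with respect to the order of differentiation. For every such
function and all but countably many $q\in(\alpha-1,\alpha)$, the graph of
the derivative of order $q$ has packing dimension $2-\alpha+q$ over every
set of positive measure. The same holds for Hausdorff dimension if the
magnifications of the function have limiting statistics at almost every
point. No functional equation or transversality is assumed. Both
statements are sharp. Any countable set of orders can be exceptional, and
without limiting statistics the Hausdorff formula can fail for
uncountably many orders.
\end{abstract}

{\bf The box dimension of an irregular curve is governed by the size of
its oscillations, and hence by the number of fractional derivatives it
possesses. The Hausdorff dimension also depends on how the values of the
function are distributed, and it drops when oscillations in different
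places line up. This paper shows that such an alignment is fragile: a
slight fractional differentiation or integration disturbs it by a definite
amount. As a result, for a large class of signals, the simple relation
between dimension and order of differentiability holds for Hausdorff
dimension at all orders except countably many.}

\section{Introduction}

When the graph of a continuous function has dimension larger than one, the
excess should measure a loss of differentiability. Kolwankar and Gangal
\cite{KG} made this quantitative by means of a local fractional
derivative. For functions which satisfy, at all points and small scales,
\begin{equation}\label{HH}
|f(x)-f(y)|\le C|x-y|^\alpha,\qquad
\sup_{|y-x|\le r}|f(y)-f(x)|\ge c\,r^\alpha ,
\end{equation}
they identified the critical order of differentiability as $\alpha$ and
related it to the box dimension $2-\alpha$ of the graph. The local
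derivative was studied further in Refs.~\cite{KL,CYZ}. The effect of
fractional integration on box dimension is now well understood, see
Ref.~\cite{RSY} for fractal interpolation functions. Recently Tian and
Liang \cite{TL} obtained sharp bounds under general H\"older and
anti-H\"older conditions. Under (\ref{HH}) these say that an integral of
order $\sigma$ has a graph of box dimension $\max(1,2-\alpha-\sigma)$.

Box dimension cannot simply be replaced by Hausdorff dimension here. There
are self-affine functions satisfying (\ref{HH}) whose graphs have
Hausdorff dimension below $2-\alpha$ \cite{Mc,Ur}. Equality has been
proved for particular families. Shen \cite{Sh} treated the Weierstrass
function with integer base, and Iuzhakov treated all real bases and phases
(see the account in Ref.~\cite{Liu}). For sums
$\sum b^{-k\alpha}\phi(b^kx)$ with periodic $\phi$, Ren and Shen
\cite{RS} settled analytic $\phi$ and integer $b$, and Liu \cite{Liu}
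analytic $\phi$ and real $b$. Li, Pan, Tong and Xu \cite{LPTX} settled
$\phi\in C^r$, $r>1$, and integer $b$, as part of a theory of smooth
repellers. All these results rest on a functional equation with smooth
data.

The aim of this paper is to go beyond box dimension for the general class
(\ref{HH}). We consider the whole family of derivatives $D^qf$,
$\alpha-1<q<\alpha$, whose critical orders are $\alpha-q$. We show that,
outside one countable set of orders, the graph of $D^qf$ has packing
dimension $2-\alpha+q$ over every set of positive measure. If the
magnifications of $f$ have limiting statistics, it also has this Hausdorff
dimension. A second aim is to show that neither statement can be improved.

The closest work in method is that of Wu \cite{Wu}. He proved that
dimension drops for only countably many parameters in transversal families
of self-similar measures, and for only countably many projections of a
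planar ergodic CP-distribution. From him we take the strategy of showing,
through Hochman's inverse theorem \cite{Ho}, that an exceptional parameter
is a strict local minimum of a dimension function. The family $D^qf$ is
not a family of projections of a planar set, and it need not be
transversal. What replaces transversality is an entropy count for the
Taylor coefficients of $D^qf$ in $q$. The passage from magnifications to
dimension adapts the local entropy averages of Hochman and Shmerkin
\cite{HS}; Ref.~\cite{Liu} contains a related argument for Weierstrass
graphs.

The paper is arranged as follows. Section II extends the fractional
derivative to magnifications of a function. Section III treats self-affine
functions and exhibits an exceptional order. The general theorem and its
converse are proved in Section IV, and Section V gives consequences.
Section VI concludes. An entropy lemma is proved in the Appendix.

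\section{Fractional derivatives and magnifications}

Throughout, $0<\alpha<1$, logarithms are to base 2, $|A|$ is Lebesgue
measure, and $\gr(F,A)=\{(x,F(x)):x\in A\}$. For $-1<q<1$ the
Riemann--Liouville derivative is
\[
D^qf(x)=\frac1{\Gamma(1-q)}\frac d{dx}\int_0^x\frac{f(y)}{(x-y)^q}\,dy .
\]
For $q<0$ this is the integral of order $-q$. We assume $f(0)=0$. This is
harmless, because a constant contributes a function smooth on $(0,1]$, and
adding a locally Lipschitz function changes neither the Hausdorff nor the
packing dimension of a graph.

Let $\K_\alpha$ be the set of $g:\R\to\R$ with $g(0)=0$ and
$|g(x)-g(y)|\le|x-y|^\alpha$. It is a compact metrizable space under
locally uniform convergence. We extend an $\alpha$-H\"older function on
$[0,1]$ by constants on both sides and, up to a constant factor, regard it
as an element of $\K_\alpha$. The {\it magnifications} of $g$ are
\[
g_{x,r}(t)=r^{-\alpha}\big(g(x+rt)-g(x)\big).
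\]
They lie in $\K_\alpha$, and $(g_{x,r})_{y,\rho}=g_{x+ry,\,r\rho}$.

\begin{defn}
A point $x\in(0,1)$ is rough for $f$ if
\[
\liminf_{r\to0}\ r^{-\alpha}\sup_{|y-x|\le r}|f(y)-f(x)|>0 .
\]
\end{defn}

\begin{defn}
A point $x\in(0,1)$ is scaling for $f$ if
$\tau^{-1}\int_0^\tau\Psi(f_{x,2^{-s}})\,ds$ converges as $\tau\to\infty$
for every continuous $\Psi:\K_\alpha\to\R$.
\end{defn}

Under (\ref{HH}) every point is rough. A point is rough exactly when no
sequence $f_{x,r_j}$ with $r_j\to0$ tends to zero in $\K_\alpha$. Indeed,
if $f_{x,r_j}\to0$ on $[-1,1]$, then $f_{x,r_j/R_j}\to0$ locally uniformly
when $R_j\to\infty$ slowly enough. Logarithmic averages over
magnifications, as in Definition 2, come from Refs.~\cite{BF,PZ,Ga}.

We need a form of $D^q$ that applies to every element of $\K_\alpha$. With
$\psi(u)=(1-u)e^{-u}$ and $\alpha-1<\mathrm{Re}\,q<\alpha$, put
\begin{align*}
Wg(x,r)&=\int_0^\infty\psi(u)\,g(x-ru)\,du,\\
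T_qg(x)&=\frac1{\Gamma(1+q)\Gamma(1-q)}
\int_0^\infty\big[Wg(x,r)-Wg(0,r)\big]\frac{dr}{r^{q+1}} .
\end{align*}
This is a version of the resolvent formula for fractional powers.

\begin{lemma}\label{L1}
Let $g\in\K_\alpha$.

a) $T_qg(x)$ is continuous in $(q,g,x)$ and holomorphic in $q$, and
$|T_qg(x)-T_qg(y)|\le C|x-y|^{\alpha-\mathrm{Re}\,q}$, with $C$ locally
uniform in $(\alpha,q)$.

b) $T_qg(y+\rho t)=T_qg(y)+\rho^{\alpha-q}\,T_q(g_{y,\rho})(t)$.

c) If $q$ is real and $g$ vanishes on $(-\infty,0]$, then so does $T_qg$.
Moreover $T_qg=D^qg$ on $(0,\infty)$ and $T_{-q}T_qg=g$.

d) If $g$ is unbounded on $(-\infty,0]$ and $x\ne y$, then
$q\mapsto T_qg(x)-T_qg(y)$ is not identically zero.
\end{lemma}

\pf (a) Since $\int_0^\infty\psi=0$, we have $|Wg(x,r)|\le Cr^\alpha$.
Also
\[
\partial_xWg(x,r)=r^{-1}\int_0^\infty\psi'(u)[g(x-ru)-g(x)]\,du
=O(r^{\alpha-1}).
\]
Hence $|Wg(x,r)-Wg(y,r)|\le C\min(r^\alpha,|x-y|r^{\alpha-1})$, and (a)
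follows by integration and dominated convergence.

(b) This is a change of variables.

(c) Here $Wg(x,r)=0$ for $x\le0$. The Laplace transform of $Wg(\cdot,r)$
is $rz(1+rz)^{-2}\hat g(z)$, and
$\int_0^\infty u^{-q}(1+u)^{-2}du=\Gamma(1+q)\Gamma(1-q)$. So $T_qg$ has
Laplace transform $z^q\hat g(z)$. This gives $T_{-q}T_qg=g$, and shows
that $\int_0^xT_qg$ is the integral of $g$ of order $1-q$.

(d) Otherwise, uniqueness for the Mellin transform gives
$Wg(x,r)=Wg(y,r)$ for all $r$. For $k(u)=g(x-u)-g(y-u)$ this says that
$(z\hat k(z))'=0$, so $k$ is constant on $[0,\infty)$. The constant is
zero because $g$ grows sublinearly. Thus $g$ is periodic on a left
half-line, a contradiction. \qed

By (b), the magnifications of $T_qf$, formed with exponent $\alpha-q$, are
$T_q(f_{x,r})$. By (a) and (c), a point is therefore rough, or scaling,
for $f$ if and only if it is so for $D^qf$.

\medskip\noindent
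{\bf Remark}: At a rough point $y$, the critical order of Ref.~\cite{KG},
taken over both sides of $y$, is $\alpha$. For $0<q<\alpha$, Lemma
\ref{L1} shows that the derivative of order $q$ of
$u\mapsto f(y\pm u)-f(y)$ is $O(u^{\alpha-q})$. For $\alpha<q<1$, bounded
derivatives on both sides would integrate back to
$|f(x)-f(y)|=O(|x-y|^q)$, contrary to roughness. In the same way $D^qf$
has critical order $\alpha-q$ at $y$.

\section{Self-affine functions and an exceptional order}

Let $u_i$ be finitely many affine maps, of either orientation, whose
images $u_i([0,1])$ tile $[0,1]$ and have lengths $\ell_i<1$. Let $0<h<1$.
Consider a continuous solution of
\begin{equation}\label{SA}
G(u_i(x))=\pm\ell_i^{\,h}\,G(x)+\phi_i(x),\qquad 0\le x\le1,
\end{equation}
where the $\phi_i$ are Lipschitz and the sign may depend on $i$. For a
word $w=i_1\cdots i_n$ write $u_w=u_{i_1}\circ\cdots\circ u_{i_n}$,
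$I_w=u_w([0,1])$ and $\ell_w=|I_w|$. The arguments in the next lemma are
standard, compare Refs.~\cite{HL,PZ}.

\begin{lemma}\label{L2}
$G$ is $h$-H\"older and almost every point is scaling. Unless $G$ is
Lipschitz, every point is rough.
\end{lemma}

\pf Iteration gives $G\circ u_w=\pm\ell_w^h(G+\Phi_w)$. By a geometric
series, the $\Phi_w$ have a common Lipschitz constant $K$. So the
oscillation of $G$ on $I_w$ is $O(\ell_w^h)$. An interval of length $r$ is
covered by boundedly many $I_w$ of length comparable to $r$, which gives
the H\"older bound. If $|G(y)-G(z)|>K|y-z|$ for one pair $y,z$, then the
oscillation on every $I_w$ is at least $c\ell_w^h$, which gives roughness.

Let $(\omega_j)_{j\in\mathbb Z}$ be independent letters with probabilities
$\ell_i$, and let $\sigma$ be the shift. The point
$x=\lim u_{\omega_1\cdots\omega_n}(0)$ is uniformly distributed. For
$w=\omega_{1-n}\cdots\omega_0$, consider
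\[
t\mapsto\pm\ell_w^{-h}\big[G(u_w(x+t))-G(u_w(x))\big],
\]
with the sign attached to $w$ above, on the set where
$u_w(x+t)\in[0,1]$. These sets almost surely increase to $\R$, and
consecutive functions differ by $O(\ell_w^{1-h}|t|)$. Let $G^\omega$ be
the limit. For $v=\omega_1\cdots\omega_n$ the same estimate gives
\[
G_{x,\ell_v}(t)=\pm G^{\sigma^n\omega}(\pm t)+o(1)
\]
locally uniformly, where both signs are products of signs attached to the
letters of $v$. Extend the shift by these two signs, which preserves the
product measure. Up to $o(n)$, the integral
$\int_0^{-\log\ell_v}\Psi(G_{x,2^{-s}})\,ds$ is then an ergodic sum of $n$
terms of a bounded function, and $-n^{-1}\log\ell_v$ tends to a positive
constant. Birkhoff's theorem, applied to a countable dense set of $\Psi$,
finishes the proof. \qed

We now give an example of the kind studied by Lalley and Gatzouras
\cite{LG}. By convexity, the equation $3a^{1/h}+(1-a)^{1/h}=1$ has a
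unique root $a\in(0,1)$, which is continuous in $h$. Take four consecutive
intervals, three of length $a^{1/h}$ and the last of length
$(1-a)^{1/h}$. Let $u_2$ alone reverse orientation. The equations
\[
G_h(u_i(x))=aG_h(x)\quad(i=1,2,3),\qquad G_h(u_4(x))=a+(1-a)G_h(x)
\]
define, by the contraction principle, a continuous $G_h:[0,1]\to[0,1]$
with $G_h(0)=0$ and $G_h(1)=1$. Its oscillation on $I_w$ is exactly
$\ell_w^h$. So it satisfies (\ref{HH}) with exponent $h$, with constants
locally uniform in $h$.

\begin{lemma}\label{L3}
There is $\gamma>0$ such that, for all small $\delta$, the graph of $G_h$
over a set $A_\delta$ with $|A_\delta|\ge1-\delta^\gamma$ is covered by
$\delta^{-(2-h-\gamma)}$ squares of side $\delta$. This holds uniformly
for $h$ in compact subsets of $(0,1)$.
\end{lemma}

\pf The letters of a random point are independent, and they differ from 4
with probability $p=1-(1-a)^{1/h}>a$. Hence
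\[
S:=p\log\tfrac1p+(1-p)\log\tfrac1{1-p}\ <\
\chi:=p\log\tfrac1a+(1-p)\log\tfrac1{1-a}.
\]
Put $N=\lceil\chi^{-1}\log(1/\delta)\rceil$ and $n=\lceil hN\rceil$. Let
$A_\delta$ consist of the points for which the numbers of 4's in positions
$[1,n]$ and $(n,N]$ are both within $\epsilon N$ of their means. The
complement has measure at most $4e^{-2\epsilon^2N}$.

The intervals of level $n$ that meet $A_\delta$ have length
$\delta^{1+O(\epsilon)}$, so there are at most $\delta^{-1-O(\epsilon)}$
of them. On each, the positions of the 4's in $(n,N]$ determine $G_h$ to
within $\delta^{1-O(\epsilon)}$. There are at most
$\delta^{-(1-h)S/\chi-O(\epsilon)}$ choices of these positions. Since
$S<\chi$, small $\epsilon$ and $\gamma$ will do. \qed

The set $A=\liminf_jA_{2^{-j}}$ has full measure, and
\begin{equation}\label{drop}
\dim_P\gr(G_h,A)\le2-h-\gamma .
\end{equation}
Thus, over almost all points, the graph of $G_h$ has smaller dimension
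than its critical order predicts.

\section{Critical order and the Hausdorff dimension of the graph}

\begin{thm}\label{T1}
Let $f:[0,1]\to\R$ be $\alpha$-H\"older. There is a countable set
$E\subset(\alpha-1,\alpha)$ such that the following holds for every
$q\in(\alpha-1,\alpha)\setminus E$ and every measurable set $A$ of rough
points with $|A|>0$.

a) $\dim_P\gr(D^qf,A)=2-\alpha+q$.

b) If the points of $A$ are scaling, then
$\dim_H\gr(D^qf,A)=2-\alpha+q$.
\end{thm}

The proof occupies the next three subsections. We write $h=\alpha-q$ and
$[Z]_s=\lfloor2^{\lfloor s\rfloor}Z\rfloor$, coordinatewise for vectors.
Shannon entropy is denoted by $H$. The entropy of the conditional
distribution given a $\sigma$-algebra $\cA$ is the random variable
$H^*(\cdot|\cA)$, whose mean is $H(\cdot|\cA)$.

We use the following facts freely. If $Z$ is confined, given $\cA$, to a
set of diameter $K2^{-s}$, then $H^*([Z]_s|\cA)=O(\log(2+K))$.
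Consequently $H^*([Z]_s|\cA)$ changes by $O(\log(2+K))$ if we move $Z$ by
at most $K2^{-s}$, add an $\cA$-measurable vector, or apply a linear map
$U$ with $\|U^{\pm1}\|\le K$.

\subsection{Entropy as a function of the order}

Call a probability measure $Q$ on $\K_\alpha$ {\it admissible} if
$Q$-almost every $g$ is unbounded on $(-\infty,0]$ and $Q$ is stationary
for the Markov operator
\[
P\Psi(g)=\tfrac12\big[\Psi(g_{0,1/2})+\Psi(g_{1/2,1/2})\big].
\]
Let $g$ have law $Q$, and let $t$ be uniform on $[0,1)$ and independent of
$g$. Let $\cF_k$ be generated by $g$ and the first $k$ binary digits of
$t$. Write $t=t_k+2^{-k}t'$ with $t_k=2^{-k}[t]_k$, and put
$g_k=g_{t_k,2^{-k}}$. Then $g_k$ has law $Q$, and $t'$ is uniform and
independent of $\cF_k$. By Lemma \ref{L1}(b),
\begin{equation}\label{zoom}
T_qg(t)=T_qg(t_k)+2^{-kh}\,T_qg_k(t').
\end{equation}

Put $X=T_qg(t)$ and $\cB_s=\cF_{\lceil s/h\rceil}$. Let $e_s(g)$ be the
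entropy of $[X]_s$ for fixed $g$, and let $\bar e_s(q)=\int e_s\,dQ$. By
(\ref{zoom}), given $\cB_s$ the variable $X$ lies in an interval of length
$O(2^{-s})$, and
\begin{equation}\label{loc}
H^*([X]_{s+m}|\cB_s)=e_m(g_{\lceil s/h\rceil})+O(1).
\end{equation}
Since $H([X]_{s+m}|[X]_s)\ge H([X]_{s+m}|\cB_s)-H([X]_s|\cB_s)$ for fixed
$g$, we get
\begin{equation}\label{sup}
e_{s+m}-e_s\ge P^{\lceil s/h\rceil}e_m-C,
\end{equation}
with $C$ locally uniform in $q$. Hence $\bar e_s(q)-C$ is superadditive,
and
\begin{equation}\label{dq}
d(q):=\lim_{s\to\infty}\frac{\bar e_s(q)}s
=\sup_{s\ge1}\frac{\bar e_s(q)-C}s\le1 .
\end{equation}

\begin{prop}\label{P1}
Let $Q$ be admissible. If $d(q_0)<1$, then $q_0$ is a strict local minimum
of $d$. In particular $d(q)=1$ for all but countably many $q$.
\end{prop}

\pf A real function has only countably many strict local minima. So it
suffices to prove that $\liminf d(q)>d(q_0)$ along any given sequence
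$q\to q_0$ with $q\ne q_0$. Put $\theta=q-q_0$, and define the integer $L$
by $2^{-L-1}<|\theta|\le2^{-L}$. By Lemma \ref{L1}(a) and Cauchy's
estimate, $\bar e_L(q)=\bar e_L(q_0)+O(1)$. Superadditivity gives, for
each fixed integer $p\ge1$,
\begin{equation}\label{lsc}
\bar e_{pL}(q)\ge pL\,d(q_0)-o(L).
\end{equation}
By (\ref{dq}), $\liminf d(q)\ge d(q_0)$ for every stationary $Q$. Now
$d(q)$ is the average of the corresponding quantities for the ergodic
components of $Q$, and almost all components are admissible. By Fatou's
lemma we may therefore assume that $Q$ is ergodic. In the rest of the
proof $d=d(q_0)<1$, and $h$, $X$, $e_s$, $\cB_s$ refer to $q_0$.

\medskip\noindent{\it Step 1: concentration.}
Fix $m$ and put $M=\lceil m/h\rceil$. Sum (\ref{sup}) over $s=kh$ with
$0\le k<\lfloor(n-m)/h\rfloor$. Since $e_s$ is nondecreasing in $s$, the
left sides in one residue class of $k$ modulo $M$ add up to at most $e_n$.
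Thus
\[
Me_n\ge\sum_k(P^ke_m-C).
\]
By the mean ergodic theorem, the right side divided by $Mn$ converges in
$L^1(Q)$ to $(\bar e_m(q_0)-C)/(hM)$. This constant tends to $d$ as
$m\to\infty$. As $e_n/n$ has mean tending to $d$, we conclude that
\begin{equation}\label{conc}
\int|e_n/n-d|\,dQ\to0 .
\end{equation}

\medskip\noindent{\it Step 2: Taylor coefficients.}
Write $T_{q_0+\theta}\,g(t)=\sum_iY_i(g,t)\theta^i$, so that $Y_0=X$, and
put $J^p=(Y_0,\dots,Y_p)$. Each $Y_i$ is bounded and continuous. Expanding
(\ref{zoom}) in $\theta$ gives
\begin{equation}\label{jet}
J^p(g,t)=J^p(g,t_k)+2^{-kh}\,U_kJ^p(g_k,t'),
\end{equation}
where $U_k$ is multiplication by $2^{k\theta}$ modulo $\theta^{p+1}$. In
particular $\|U_k^{\pm1}\|=O((k+1)^p)$. Put $\bar e^{\,p}_s=H([J^p]_s|g)$.
As before, for $s\ge2$,
\[
H([J^p]_s|\cB_s)=O(\log s),\qquad
\bar e^{\,p}_{s+m}\ge\bar e^{\,p}_s+\bar e^{\,p}_m-O(\log s).
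\]
Iterating with $s$ fixed shows that $d_p=\lim\bar e^{\,p}_n/n$ exists.
Clearly $d=d_0\le d_1\le\cdots$.

We claim that $d_p>1$ for large $p$. By Lemma \ref{L1}(d), for almost
every $g$ the functions $Y_i(g,\cdot)$ separate the points of $[0,1]$. Fix
a small $\epsilon>0$. By compactness there are $p$, $\rho>0$ and a set of
$g$ of measure at least $1-\epsilon$ on which
\[
|J^p(g,x)-J^p(g,y)|\ge\rho\quad\mbox{whenever }x,y\in[0,1],\ |x-y|\ge\epsilon .
\]
Let $k\le(1-\epsilon)n/h$. By (\ref{jet}), $\cF_k$ and $[J^p]_n$ determine
$J^p(g_k,t')$ up to $O(n^p2^{-\epsilon n})$. For large $n$ they therefore
determine $t'$ up to $\epsilon$ whenever $g_k$ lies in the above set. So
they predict digit $k+1$ of $t$ with error probability at most
$3\epsilon$. Let $\beta$ be the binary entropy function. Fano's inequality
and the chain rule for mutual information give
\[
\bar e^{\,p}_n\ge\lfloor(1-\epsilon)n/h\rfloor\,(1-\beta(3\epsilon)).
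\]
Since $h<1$, the claim follows.

From now on, $p\ge1$ is the least index with $d_p>d$, and $c=d_p-d$.

\medskip\noindent{\it Step 3: the perturbed order.}
Put $n=pL$ and $\tilde Y_i=Y_i(g,t_k)$ with $k=\lceil n/h\rceil$. By
(\ref{jet}), $Y_i-\tilde Y_i=O(n^i2^{-n})$. Let $\cG\subset\cB_n$ be
generated by $g$ and $[\tilde Y_0]_n,\dots,[\tilde Y_{p-1}]_n$, and put
\[
\xi=2^nX-[\tilde Y_0]_n,\qquad\eta=2^n\theta^p\,\tilde Y_p .
\]
Both variables are bounded independently of $L$, and
$2^{-p}<2^n|\theta|^p\le1$. Taylor's formula gives
\begin{equation}\label{tay}
2^n\,T_qg(t)=\sum_{i<p}\theta^i[\tilde Y_i]_n+\xi+\eta+O(L^p2^{-L}),
\end{equation}
and the sum on the right is $\cG$-measurable.

We check the hypotheses of Lemma \ref{L5} in the Appendix, with
$\cA_j=\cB_{n+j}$. The variable $\eta$ is $\cA_0$-measurable. Hypothesis
(i) follows from (\ref{loc}) and (\ref{conc}). Hypothesis (ii) holds
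because
\[
H([\xi]_L|\cG)\le\bar e_{n+L}(q_0)-\bar e_n(q_0)+O(1)=dL+o(L).
\]
For (iii), note that
\[
H([\eta]_L|\cG)=H([Y_p]_L,[J^{p-1}]_n\,|\,g)-\bar e^{\,p-1}_n+O(\log L).
\]
By the minimality of $p$, $\bar e^{\,p-1}_n=dn+o(L)$. The first term on
the right is at least
\begin{align*}
H([J^p]_L,[X]_n\,|\,g)&\ge\bar e^{\,p}_L+H([X]_n|\cB_L)-O(\log L)\\
&=d_pL+d(n-L)-o(L).
\end{align*}
Hence $H([\eta]_L|\cG)\ge cL-o(L)$, which is (iii).

The lemma gives $\delta>0$ such that $H([\xi+\eta]_L|\cG)\ge(d+\delta)L$
for large $L$. By (\ref{tay}), $H([T_qg(t)]_n|\cG)=O(1)$, and therefore
\[
\bar e_{n+L}(q)-\bar e_n(q)\ge H([T_qg(t)]_{n+L}|\cG)-O(1)
\ge(d+\delta)L-O(\log L).
\]
Adding (\ref{lsc}) and using (\ref{dq}), we obtain
$\liminf d(q)\ge d+\delta/(p+1)$. \qed

\subsection{From entropy to the graph}

Fix $q$ and put $F=T_qf$. Let $\mu$ be the image of Lebesgue measure on
$[0,1]$ under $x\mapsto(x,F(x))$, and let $S_N(x)$ be the dyadic square of
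side $2^{-N}$ containing $(x,F(x))$. With $t$ uniform on $[-1,1]$, define
the entropy deficit
\[
\Delta_m(g)=1+\frac{C_0}m
-\frac1m\int_0^1H\big(\lfloor2^mT_qg(t)+v\rfloor\big)\,dv ,
\]
where $C_0$ is chosen so that $\Delta_m\ge1/m$. The average over $v$ makes
$\Delta_m$ continuous on $\K_\alpha$, by bounded convergence. Also
\begin{equation}\label{def}
\Delta_m(g)=1-e_m(g_{-1,2})/m+O(1/m).
\end{equation}
Put $\bar\Delta_m(x,\tau)=\tau^{-1}\int_0^\tau\Delta_m(f_{x,2^{-s}})\,ds$.

\begin{lemma}\label{L4}
There is $C$ such that for almost every $x$, every integer $m\ge1$ and
every rational $\kappa\in(0,1)$, as $N\to\infty$,
\[
-\frac{\log\mu(S_N(x))}N\ge2-h
-C\Big(\kappa+\frac1m+\frac{\bar\Delta_m(x,N/h)}\kappa\Big)-o(1).
\]
\end{lemma}

\pf Let $I_k(x)$ be the dyadic interval of length $2^{-k}$ containing $x$.
Suppose that $B$ is a union of $O(2^{(1-\kappa)m})$ intervals of length
$O(2^{-kh-m})$, and let $k-1\le s\le k$. The window
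$[x-2^{-s},x+2^{-s}]$ contains $I_k(x)$ and is at most four times as long.
If $F$ maps a proportion $\pi$ of the window into $B$, then
$[T_q(f_{x,2^{-s}})(t)]_m$ has entropy at most $m-\pi\kappa m+O(1)$. This
is because it takes $O(2^m)$ values, and with probability at least $\pi$
it takes one of $O(2^{(1-\kappa)m})$ values. Hence
\begin{equation}\label{small}
\frac{|I_k(x)\cap F^{-1}B|}{|I_k(x)|}\le
\frac C\kappa\int_{k-1}^k\Delta_m(f_{x,2^{-s}})\,ds .
\end{equation}

Fix $N$, and let $\nu$ be the distribution of $F$ on $I_N(x)$. Let
$\iota_s(x)$ be minus the logarithm of the $\nu$-mass of the dyadic
interval of level $\lfloor s\rfloor$ containing $F(x)$. It is nonnegative
and nondecreasing in $s$, and $-\log\mu(S_N(x))=N+\iota_N(x)$.

For $N\le k\le(N-m)/h$, call a dyadic interval of level
$\lfloor kh\rfloor+m$ {\it heavy} if it carries more than the fraction
$2^{-(1-\kappa)m}$ of the $\nu$-mass of its ancestor of level
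$\lfloor kh\rfloor$. Put $M=\lceil m/h\rceil$. Let $\chi_k(x)=1$ if
$F(I_{k+M}(x))$ meets such an interval, and $\chi_k(x)=0$ otherwise.

The set $F(I_k(x))$ meets $O(1)$ ancestors, and hence
$O(2^{(1-\kappa)m})$ heavy intervals. The set $F(I_{k+M}(x))$ has diameter
$O(2^{-kh-m})$. So the mean of $\chi_k$ over $I_k(x)$ is bounded by the
right side of (\ref{small}). Moreover $\chi_k$ is constant on dyadic
intervals of level $k+M$. Azuma's inequality in each residue class modulo
$M$, followed by the Borel--Cantelli lemma, gives for almost every $x$
\[
\sum_k\chi_k(x)\le\frac C\kappa\,\frac Nh\,\bar\Delta_m(x,N/h)+o(N).
\]
If $\chi_k(x)=0$, then $\iota_{kh+m}(x)-\iota_{kh}(x)\ge(1-\kappa)m$.
Summing in each residue class,
\[
M\iota_N(x)\ge(1-\kappa)\,m\Big(\frac Nh-N-O(M)-\sum_k\chi_k(x)\Big).
\]
Since $m/M=h-O(1/m)$, the lemma follows. \qed

\subsection{Proof of Theorem \ref{T1}}

The function $D^qf$ is $h$-H\"older, so its graph has upper box dimension
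at most $2-h$. It remains to prove the lower bounds. Let $R$ be the set of
rough points; we may assume $|R|>0$. Choose $\tau_j\to\infty$ so that
\[
\frac1{\tau_j|R|}\int_0^{\tau_j}\!\!\int_R\delta_{f_{x,2^{-s}}}\,dx\,ds
\]
converges weakly to a probability measure $Q$ on $\K_\alpha$.

The measure $Q$ is invariant under every map $g\mapsto g_{y,\rho}$, as is
familiar for tangent distributions \cite{MP}. Indeed, such a map shifts
$s$ by a constant and translates $R$ by $2^{-s}y$, and
$|R\,\triangle\,(R+\epsilon)|\to0$ as $\epsilon\to0$. In particular $Q$ is
stationary for $P$. By roughness, the $Q$-measure of the open set
$\{\sup_{[-1,1]}|g|<\epsilon\}$ tends to zero with $\epsilon$, so
$Q(\{0\})=0$.

Invariance under dilations forces $\sup_{t\le0}|g(t)|$ to be $0$ or
$\infty$ almost surely. By invariance under translations, the event that
$g$ is constant on $(-\infty,y]$ has a probability independent of $y$.
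Letting $y\to\infty$ shows that this probability is $Q(\{0\})=0$. Thus $Q$
is admissible.

Let $E=\{q:d(q)<1\}$, which is countable by Proposition \ref{P1}. Fix
$q\notin E$. By (\ref{def}), $\int\Delta_m\,dQ\to0$, and by Fatou's lemma
\[
\frac1{|R|}\int_R\liminf_{\tau\to\infty}\bar\Delta_m(x,\tau)\,dx
\le\int\Delta_m\,dQ .
\]
A second use of Fatou's lemma gives
\begin{equation}\label{fin}
\liminf_{m\to\infty}\ \liminf_{\tau\to\infty}\bar\Delta_m(x,\tau)=0
\quad\mbox{for almost every }x\in R .
\end{equation}

(a) By (\ref{fin}) and Lemma \ref{L4},
$\limsup_N-N^{-1}\log\mu(S_N(x))\ge2-h$ for almost every $x\in R$. On a
set of upper box dimension $s$, this limit superior is at most $s$ almost
everywhere, by the Borel--Cantelli lemma. Since $\mu(\gr(F,A))=|A|>0$,
every countable cover of $\gr(F,A)$ therefore contains a set of upper box
dimension at least $2-h$. This proves (a).

(b) At a scaling point the inner lower limit in (\ref{fin}) is a limit.
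Lemma \ref{L4} then gives $\liminf_N-N^{-1}\log\mu(S_N(x))\ge2-h$ for
almost every $x\in A$, and the mass distribution principle proves (b).
\qed

\subsection{A converse}

The next theorem shows that countability cannot be improved, and that the
extra hypothesis in part (b) cannot be dropped.

\begin{thm}\label{T2}
a) For every countable set $E\subset(\alpha-1,\alpha)$ there is an
$\alpha$-H\"older function $f$ with the following properties. Almost every
point is rough and scaling, and for each $q\in E$ there is a set $A$ of
positive measure with $\dim_P\gr(D^qf,A)<2-\alpha+q$.

b) For every compact interval $\Lambda\subset(\alpha-1,\alpha)$ there are
a function $f$ satisfying (\ref{HH}) and a set $A$ of full measure such
that $\dim_H\gr(D^qf,A)<2-\alpha+q$ for a dense $G_\delta$ set of
$q\in\Lambda$.
\end{thm}

\pf For a sequence of orders $q_k$, put $h_k=\alpha-q_k$ and
$f_k=T_{-q_k}G_{h_k}$. By Lemmas \ref{L1} and \ref{L2}, $f_k$ is
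$\alpha$-H\"older, $T_{q_k}f_k=G_{h_k}$, and almost every point of $(0,1)$
is rough and scaling for $f_k$.

(a) Let $q_1,q_2,\dots$ run through $E$. Let $\tilde f_k(x)=f_k(2^kx-1)$
on $I_k=[2^{-k},2^{1-k}]$, extended by constants. Put
$f=\sum c_k\tilde f_k$, with $c_k>0$ so small that the series converges in
H\"older norm. On $I_k$ the function $f-c_k\tilde f_k$ is constant, so its
fractional derivatives are smooth inside $I_k$. There, $D^{q_k}f$ is a
nonzero multiple of $G_{h_k}(2^kx-1)$ plus a smooth function. The claim
follows from (\ref{drop}).

(b) Let $(q_k)$ be dense in $\Lambda$. The $f_k$ are then uniformly
H\"older. They also satisfy the lower bound in (\ref{HH}) uniformly for
$x\in[0,1]$ and $r\le1$. Otherwise, some magnifications $(f_k)_{x,r}$ with
$r\le1$ would tend to zero along a sequence. By Lemma \ref{L1}(a), so
would the magnifications $T_{q_k}((f_k)_{x,r})$ of the $G_{h_k}$, which is
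impossible.

Let $\varphi$ be a smooth probability density supported in $[0,1]$, and
let $\varphi_r=r^{-1}\varphi(\cdot/r)$. Put $r_1=1$, $r_{k+1}=2^{-1/r_k}$
and
\[
f=\sum_kf_k*(\varphi_{r_{k+1}}-\varphi_{r_k}).
\]
Mollifying an $\alpha$-H\"older function at scale $r$ changes it by
$O(r^\alpha)$ and makes its Lipschitz constant $O(r^{\alpha-1})$. Hence,
for every $k$,
\begin{equation}\label{dec}
f=f_k+\lambda_k+O(r_{k+1}^\alpha),\qquad
\mathrm{Lip}\,\lambda_k=O(r_k^{\alpha-1}).
\end{equation}
This gives the upper bound in (\ref{HH}) at distances between $r_{k+1}$
and $r_k$. It gives the lower bound for $Kr_{k+1}\le r\le r_k/K$, where
$K$ is a large constant. The lower bound at the remaining small scales
follows because the supremum in (\ref{HH}) increases with $r$.

By Lemma \ref{L1}, $T_q$ commutes with these convolutions and can be
applied term by term. So for $q\in\Lambda$, (\ref{dec}) holds for $T_qf$
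and $T_qf_k$ with $h$ in place of $\alpha$. Suppose $|q-q_k|<r_{k+1}$, and
put $\delta_k=r_{k+1}^{h_k}$. Then $T_qf_k=G_{h_k}+O(r_{k+1})$ on $[0,1]$.
Thus $D^qf$ differs from $G_{h_k}$ by a function with Lipschitz constant
$O(1/r_k)$ and an error $O(\delta_k)$.

Let $A_k$ be the set given by Lemma \ref{L3} for $G_{h_k}$ and $\delta_k$.
Since $1/r_k=O(\log(1/\delta_k))$, for large $k$ the set $\gr(D^qf,A_k)$
is covered by $\delta_k^{-(2-h-\gamma/2)}$ squares of side $\delta_k$. The
set $A=\liminf A_k$ has full measure. The orders $q$ with
$|q-q_k|<r_{k+1}$ for infinitely many $k$ form a dense $G_\delta$ subset
of $\Lambda$, and for them $\dim_H\gr(D^qf,A)\le2-h-\gamma/2$. \qed

\section{Fractional derivatives as a tool to recover the dimension}

\subsection{Functional equations with Lipschitz data}

Theorem \ref{T1} and Lemma \ref{L2} give the following.

\begin{cor}
Let $G$ be a continuous solution of (\ref{SA}) that is not Lipschitz. For
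all but countably many $q\in(h-1,h)$,
\[
\dim_H\gr(D^qG,A)=2-h+q
\]
for every $A\subset(0,1)$ of positive measure.
\end{cor}

The data $\phi_i$ need not be differentiable, the $\ell_i$ may be unequal,
and no separation or arithmetic condition is imposed. The corollary
therefore covers the self-affine functions whose own graphs lose
dimension, such as $G_h$. It also covers every non-Lipschitz sum
$\sum b^{-kh}\phi(b^kx)$ with integer $b\ge2$ and Lipschitz $\phi$ of
period one. For the classical Weierstrass function itself nothing is
gained. Its fractional derivatives are, up to smooth terms, Weierstrass
functions with shifted phases, so Iuzhakov's theorem applies at every
order.

\subsection{Reading off the critical order}

Let $A$ be a set of rough scaling points with $|A|>0$. The Hausdorff
dimension of $\gr(f,A)$ does not determine the critical order of $f$, as
(\ref{drop}) shows. The dimensions at neighbouring orders do. The
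inequality $\dim_H\gr(D^qf,A)\le2-\alpha+q$ holds for all
$q\in(\alpha-1,\alpha)$, with equality off a countable set. Hence
\[
\alpha=2-\limsup_{q\to0}\ \dim_H\gr(D^qf,A).
\]
If the points of $A$ are only rough, the same formula holds with packing
dimension.

\section{Conclusion}

The relation between critical order and box dimension found in
Ref.~\cite{KG} extends to finer notions of dimension once a function is
considered together with its fractional derivatives. For every function
satisfying (\ref{HH}), it holds for packing dimension over arbitrary sets
of positive measure at all but countably many orders. For functions whose
magnifications have limiting statistics, it holds there for Hausdorff
dimension as well.

The proof does not locate the exceptional orders, and it says nothing
about a single order fixed in advance. By Theorem \ref{T2}, no such
statement is possible in this generality. The argument uses one H\"older
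exponent throughout, and multifractal functions are not treated here.

\appendix
\section*{Appendix: Growth of entropy under addition}

The following lemma is a form of Hochman's entropy growth principle for
two variables that are only approximately independent. Compare the sumset
estimate in Ref.~\cite{Wu}.

\begin{lemma}\label{L5}
Fix $0\le d<1$, $c>0$, $K\ge1$ and a sequence $\epsilon_m\to0$. For each
term of a sequence of integers $L\to\infty$, let
$\cG\subset\cA_0\subset\cA_1\subset\cdots$ be $\sigma$-algebras, and let
$\xi,\eta$ be random variables bounded by $K$, with $\eta$ measurable for
$\cA_0$. Assume:

(i) given $\cA_j$, $\xi$ lies in an interval of length $K2^{-j}$, and
\[
\E\,\big|H^*([\xi]_{j+m}|\cA_j)-dm\big|\le m\epsilon_m
\qquad(j\ge0,\ m\ge1);
\]

(ii) $H([\xi]_L|\cG)\le dL+o(L)$;

(iii) $H([\eta]_L|\cG)\ge cL-o(L)$.

\noindent
Then $\liminf L^{-1}H([\xi+\eta]_L|\cG)>d$.
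\end{lemma}

For a probability measure $\mu$ on $\R$, let $H_n(\mu)$ be $1/n$ times its
entropy for the dyadic intervals of length $2^{-n}$. A level $i$
{\it component} of $\mu$ is its normalized restriction to a dyadic
interval of length $2^{-i}$, chosen at random according to $\mu$ and
rescaled to $[0,1)$. We use Hochman's inverse theorem
\cite[Theorem 2.7]{Ho}:

\medskip\noindent
{\it For every $\epsilon>0$ and $m$ there is $\delta>0$ such that the
following holds for all large $n$. If $\mu,\nu$ are probability measures
on $[0,1)$ and $H_n(\mu*\nu)<H_n(\mu)+\delta$, then there are disjoint
$I,J\subset\{1,\dots,n\}$ with $|I\cup J|>(1-\epsilon)n$ as follows. For
$i\in I$, a level $i$ component of $\mu$ has $H_m>1-\epsilon$ with
probability exceeding $1-\epsilon$. For $i\in J$, a level $i$ component of
$\nu$ has $H_m<\epsilon$ with probability exceeding $1-\epsilon$.}

\medskip
Let $u(\mu)$ be the probability that a level $i$ component of $\mu$ has
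$H_m>1-\epsilon$, averaged over $1\le i\le n$. In the situation of the
theorem, with $\epsilon<1/2$, we have $|I|\le2nu(\mu)$. Up to $O(m/n)$,
$H_n(\nu)$ is the average of $H_m$ over the components of $\nu$. So
$H_n(\nu)\le2u(\mu)+4\epsilon$ for large $n$. Since
$H_n(\mu*\nu)\ge H_n(\mu)-O(1/n)$ always holds, every pair $\mu,\nu$
satisfies
\begin{equation}\label{inv}
H_n(\mu*\nu)\ge H_n(\mu)
+\delta\big(H_n(\nu)-2u(\mu)-4\epsilon\big)-O(1/n).
\end{equation}

\medskip\noindent
{\bf Proof of Lemma \ref{L5}}: Add to $\xi$ an independent variable,
uniform on $[0,1]$, and adjoin it to all the $\sigma$-algebras. This
changes the entropies by $O(1)$, so the hypotheses persist with new $K$
and $\epsilon_m$. It ensures that the interval containing $\xi$ given
$\cA_{j+m'}$ meets $2^{-j}\mathbb Z$ with probability at most $K2^{-m'}$.

Fix $0<\epsilon<\min(c/12,(1-d)/2)$. The integers $m$ and then $n$ will be
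chosen below, independently of $L$. Let $\cP_j$ be generated by $\cG$,
$[\xi]_j$ and $[\eta]_j$. Let $\mu_j$ and $\nu_j$ be the conditional laws,
given $\cP_j$, of the fractional parts of $2^j\xi$ and $2^j\eta$. Write
$\langle\cdot\rangle$ for the expectation averaged over $0\le j<L$. For
bounded $Z$, any $\sigma$-algebra $\mathcal C$ and fixed $i,l$,
telescoping gives
\begin{equation}\label{tel}
\Big\langle\frac1lH([Z]_{j+i+l}\,|\,\mathcal C,[Z]_{j+i})\Big\rangle
=\frac1LH([Z]_L|\mathcal C)+o(1).
\end{equation}

\medskip\noindent{\it Approximate independence.}
By (i), $H([\xi]_L|\cA_0)=dL+o(L)$. Together with (ii), this shows that
the mutual information $I_j=I([\xi]_j;[\eta]_j|\cG)$ satisfies
\[
I_L\le H([\xi]_L|\cG)-H([\xi]_L|\cA_0)=o(L).
\]
Conditioning further on $\cA_0$ and on $[\xi]_L$ respectively, and using
(\ref{tel}), we get
\begin{equation}\label{means}
\langle H_n(\mu_j)\rangle\ge d-o(1),\qquad
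\langle H_n(\nu_j)\rangle\ge c-o(1).
\end{equation}
The chain rule gives
$I([\xi]_{j+n};[\eta]_{j+n}|\cP_j)\le I_{j+n}-I_j$, and the average of the
right side tends to zero. By Pinsker's inequality, the joint conditional
law of the next $n$ digits of $\xi$ and $\eta$ is on average $o(1)$ away
from a product, in total variation. Entropy is uniformly continuous on a
fixed finite alphabet, and $[\xi+\eta]_j$ takes at most two values given
$\cP_j$. So (\ref{tel}) yields
\begin{equation}\label{sum}
\frac1LH([\xi+\eta]_L|\cG)\ge\langle H_n(\mu_j*\nu_j)\rangle-O(1/n)-o(1).
\end{equation}

\medskip\noindent{\it Few components are uniform.}
Fix $i$ and put $m'=\lfloor\sqrt m\rfloor$. Define
\[
V=\frac1mH^*([\xi]_{j+i+m}\,|\,\cP_j,[\xi]_{j+i}),\quad
V'=\frac1mH^*([\xi]_{j+i+m}\,|\,\cA_{j+i+m'},[\xi]_{j+i}).
\]
Thus $V$ is the value of $H_m$ at a level $i$ component of $\mu_j$.
Outside an event of probability $K2^{-m'}$, the variable $[\xi]_{j+i}$ is
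determined by $\cA_{j+i+m'}$. So (i) gives
\[
\E(d-V')^+\le K2^{-m'}+\epsilon_{m-m'}+m'/m=:\epsilon'_m ,
\]
and $\epsilon'_m\to0$. The conditioning in $V'$ is finer than that in $V$.
Concavity of entropy and Jensen's inequality therefore give
$\E(d-V)^+\le\epsilon'_m$.

On the other hand, dropping $[\eta]_j$ from the conditioning and using
(\ref{tel}) and (ii) gives $\langle V\rangle\le d+o(1)$. Hence
$\langle(V-d)^+\rangle\le\epsilon'_m+o(1)$. Choose $m$ with
$2\epsilon'_m/(1-d)<\epsilon$. Markov's inequality, averaged over $i$,
gives
\begin{equation}\label{por}
\langle u(\mu_j)\rangle\le\epsilon+o(1).
\end{equation}

\medskip
Finally, apply (\ref{inv}) to $\mu_j,\nu_j$ and average. By (\ref{means}),
(\ref{sum}) and (\ref{por}),
\[
\liminf\frac1LH([\xi+\eta]_L|\cG)\ge d+\delta(c-6\epsilon)-O(1/n).
\]
Here $\delta$ does not depend on $n$, and $c-6\epsilon>c/2$. Taking $n$
large completes the proof. \qed

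\end{document}
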